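\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbS{\mathbb{S}}
\def\FFF{\mathfrak{F}}
\def\g{\mathfrak{g}}
\def\HH{\mathsf{H}}
\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\dR{\mathrm{dR}}
\def\CE{\mathrm{CE}}
\def\Sym{\mathrm{Sym}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Poisson bracket of a prefactorization algebra by cubical descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
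\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of the theorem of Bruinsma, Schenkel and Vicedo that the universal first-order Massey product of a locally constant prefactorization algebra on $\bbR^2$ determines a Poisson bracket of degree $-1$. The derivation property and the Jacobi identity both come from one boundary formula on a cubical grid. The argument works on $\bbR^m$ for every $m\geq 2$, and it computes the bracket of factorization envelopes and of linear Chern-Simons theory directly.
\end{abstract}

\tableofcontents

\section{Introduction and summary}
A prefactorization algebra $\FFF$ on $\bbR^m$ \cite{CG} provides a cochain complex of observables for each disk, together with a way of multiplying observables on disjoint disks. It is called locally constant if inclusions of disks induce quasi-isomorphisms, which is the situation of a topological field theory. For $m\geq 2$, the cohomology $A=\HH\FFF(\bbR^m)$ is then a commutative algebra. This algebra does not record what happens when one observable travels around another.

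For $m=2$, Bruinsma, Schenkel and Vicedo \cite{BSV} recover such information from the universal first-order Massey product, which is Dimitrova's obstruction class to formality \cite{Dimitrova}. An alternating sum of four values of the Massey cocycle gives a map $L:A\otimes A\to A$ of degree $-1$. Their main theorem \cite[Theorem 3.12]{BSV} says that $L$ is a Poisson bracket, and by computing $L$ they show that the Massey product is non-trivial in examples. Their proof takes place in an operadic minimal model. For the Jacobi identity, it combines Maurer-Cartan equations on several families of $4$-vertex trees, built from an arrangement of eighteen disks.

The closest later work is by Emprin and Takeda \cite{ET}. They construct a Poisson bracket of degree $1-m$ for every $m\geq 2$, assuming that the lower obstructions to formality vanish. Their approach uses homotopy transfer and a relation between posets of disks and the homology of configuration spaces. A Poisson bracket on $A$ can also be obtained by combining Lurie's comparison with $\mathbb{E}_m$-algebras \cite[Theorem 5.4.5.9]{Lurie} and Cohen's computation of the homology of the little disks operad \cite{Cohen}. On that route one still has to identify the bracket with $L$, cf.\ \cite[Remark 3.9]{BSV}.

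The goal of this paper is to prove the theorem directly from the axioms of a prefactorization algebra. We use no minimal model, no Maurer-Cartan equation and no result on the homology of configuration spaces. Local constancy lets us solve the equations $\dd\phi_\sigma=\phi_{\partial\sigma}$ for observables $\phi_\sigma$ located near the cells $\sigma$ of a cubical grid. The bracket is obtained by summing one observable over the boundary of a box and multiplying by a second observable inside the box. Now place two observables at a cell $\sigma$ and at the origin, and sum a third over all cubes of a large box that touch neither of them. Taking the boundary gives the derivation property when $\sigma$ is a vertex, and the Jacobi identity when $\sigma$ is summed over a sphere. Symmetry reduces to a calculation with two adjacent edges.

Several of the ideas have a history. Topological descent goes back to Witten \cite{Witten}. The description of the bracket as an integral of a descendant over a linking sphere is developed by Beem, Ben-Zvi, Bullimore, Dimofte and Neitzke \cite{Beem}, and it is applied to Chern-Simons observables in \cite{CFG}. Deforming contours to prove such identities is standard in conformal field theory, see e.g.\ \cite{LZ}, and a geometric derivation of the Jacobi identity in configuration spaces is in \cite{Sinha}. Tuples of disjoint cells form the discretized configuration spaces of Abrams \cite{Abrams}, and Lemma \ref{lem:descent} below is an acyclic carrier argument in the style of \cite{EM}. What we add is a finite version of the contour argument that applies to every locally constant $\FFF$, without translation invariance or smoothness. Its key ingredient is the map $T$ in \eqref{eqn:T}, which gives the descendants of a bracket explicitly.

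The paper is organized as follows. Section \ref{sec:chains} contains the three facts about cubical chains that we need. In Section \ref{sec:PFA} we use them to construct a Poisson bracket $\lambda$ of degree $1-m$, for all $m\geq 2$, over any field and without vanishing assumptions. We then show that $L=\lambda$ for $m=2$. This gives the theorem of \cite{BSV}, together with the invariance properties of $L$, see Theorem \ref{theo:main}. Allowing general $m$ costs only a few signs, and the reader may set $m=2$ throughout. In Sections \ref{sec:envelopes} and \ref{sec:CS} we recover the values of $L$ found in \cite{BSV} for factorization envelopes and for linear Chern-Simons theory, without homological perturbation theory.


\section{\label{sec:chains}Preliminaries on cubical chains}
We fix a field $\bbK$ and an integer $m\geq 2$, and we set $\varepsilon:=(-1)^{m-1}$. Complexes are graded cohomologically. Tensor products of complexes and of maps obey the Koszul sign rule, and $\tau$ denotes the symmetric braiding.

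\subsection{Separated chains}
A \emph{cell} is a product $\sigma=\sigma_1\times\cdots\times\sigma_m\subset\bbR^m$ whose factors are of the form $\{j\}$ or $[j,j+1]$ with $j\in\bbZ$. Cells of dimension $m$ are called \emph{cubes}. Let $C=C(\bbR)^{\otimes m}$ be the cellular chain complex, with $k$-cells in degree $-k$ and $\partial[j,j+1]=\{j+1\}-\{j\}$. Since $\bbR^m$ is contractible, every cycle of positive dimension is a boundary.

We identify an $m$-dimensional box with integer corners with the sum of its cubes. The boxes that we need are
\begin{equation}
B_k:=[-k,k]^m\quad,\qquad N_\sigma:=\text{the sum of all cubes that meet }\sigma\quad.
\end{equation}
The vertex at the origin is denoted by $o$, so $N_o=B_1$.

\begin{defi}
A chain in $C^{\otimes n}$ is \emph{separated} if it is a linear combination of tensors $\rho_1\otimes\cdots\otimes\rho_n$ of pairwise disjoint cells. Such chains form a subcomplex. We write $z\sim z'$ if $z-z'$ is the boundary of a separated chain.
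\end{defi}

\subsection{Three identities}
Define linear maps $\Phi,T:C\to C\otimes C$ by
\begin{equation}\label{eqn:T}
\Phi\sigma:=N_\sigma\otimes\sigma\quad,\qquad T:=\partial\,\Phi-(-1)^m\,\Phi\,\partial\quad.
\end{equation}

\begin{lem}\label{lem:chains}
The following hold:
\begin{itemize}
\item[(1)] The chain $T\sigma$ is separated and all of its cells lie in $N_\sigma$. Moreover $\partial T=\varepsilon\,T\partial$, and $Tv=\partial N_v\otimes v$ for every vertex $v$.
\item[(2)] $\partial B_1\otimes o\,\sim\,(-1)^m\,o\otimes\partial B_1$.
\item[(3)] For every cycle $z$ whose cells lie on the sphere $\partial B_2$,
\begin{equation}\label{eqn:key}
\partial B_3\otimes z\otimes o~\sim~ Tz\otimes o+\partial B_1\otimes z\otimes o\quad.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
(1) Writing $\partial\sigma=\sum_\rho[\sigma:\rho]\,\rho$, we have
\[
T\sigma=\partial N_\sigma\otimes\sigma+(-1)^m\sum_\rho[\sigma:\rho]\,(N_\sigma-N_\rho)\otimes\rho\quad.
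\]
The boundary of the box $N_\sigma$ misses $\sigma$, and $N_\sigma-N_\rho$ consists of the cubes that meet $\sigma$ but not $\rho$. So $T\sigma$ is separated. The other claims are immediate from \eqref{eqn:T} and $\partial^2=0$.

(2) Let $Q_m$ be the quotient of $C\otimes C$ by the separated chains. Two cells meet exactly when they meet in each coordinate, so regrouping tensor factors gives $Q_m\cong Q_1^{\otimes m}$. In dimension one, put $e_-=[-1,0]$, $e_+=[0,1]$ and $I=e_-+e_+$. Then $I\otimes o$ and $o\otimes I$ are cycles in $Q_1$, and
\[
\partial(e_-\otimes e_+-e_+\otimes e_-)=I\otimes o+o\otimes I\qquad\text{in }Q_1\quad.
\]
Hence the $m$-th tensor powers of $I\otimes o$ and $-o\otimes I$ are homologous in $Q_m$. This says that $B_1\otimes o-(-1)^m\,o\otimes B_1$ is a boundary plus a separated chain. Now apply $\partial$.

(3) Write $z=\sum_\sigma z_\sigma\,\sigma$. No cube meets both $o$ and $\partial B_2$. Therefore $B_3-N_\sigma-B_1$ is the sum of the cubes of $B_3$ that meet neither $\sigma$ nor $o$, which are shaded in the following picture:
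\begin{center}
\begin{tikzpicture}[scale=0.6]
\fill[black!15] (-3,-3) rectangle (3,3);
\draw[black!40] (-3,-3) grid (3,3);
\draw[fill=white] (-1,-1) rectangle (1,1);
\draw[fill=white] (1,-1) rectangle (3,2);
\draw (-3,-3) rectangle (3,3);
\draw[dashed,thick] (-2,-2) rectangle (2,2);
\draw[line width=2pt] (2,0) -- (2,1);
\fill (0,0) circle (3pt);
\node at (0.4,0) {$o$};
\node at (2.5,0.5) {$\sigma$};
\node at (-3.7,2.5) {$B_3$};
\node at (3.7,1.5) {$N_\sigma$};
\end{tikzpicture}
\end{center}
It follows that the chain
\[
\sum_\sigma z_\sigma\,(B_3-N_\sigma-B_1)\otimes\sigma\otimes o
= B_3\otimes z\otimes o-\Phi z\otimes o-B_1\otimes z\otimes o
\]
is separated. Its boundary gives \eqref{eqn:key}, because $\partial z=0$ and $\partial\Phi z=Tz$.
\end{proof}


\section{\label{sec:PFA}Application to prefactorization algebras}

\subsection{Locally constant prefactorization algebras on $\bbR^m$}
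By a disk we mean an open subset of $\bbR^m$ diffeomorphic to $\bbR^m$.

\begin{defi}
A \emph{prefactorization algebra} $\FFF$ consists of a cochain complex $\FFF(D)$ for each disk $D$ and a cochain map
\[
\FFF\big(\iota^D_{(D_1,\dots,D_n)}\big):\FFF(D_1)\otimes\cdots\otimes\FFF(D_n)\longrightarrow\FFF(D)
\]
for each tuple of $n\geq 0$ pairwise disjoint disks in $D$. These maps must respect composition, identities and permutations of the tuple. We call $\FFF$ \emph{locally constant} if the maps with $n=1$ are quasi-isomorphisms.
\end{defi}

Fix a locally constant $\FFF$ and put $A:=\HH\FFF(\bbR^m)$. It saves signs to work with maps rather than elements. A \emph{cochain on $D$} will therefore mean a homogeneous linear map $x:V\to\FFF(D)$ from a graded vector space $V$, and $\dd x$ is its composite with the differential. Elements are the case $V=\bbK$. We regard $x$ also as a cochain on any larger disk. If $x$ is a cocycle, we write $[x]:V\to A$ for its class. By local constancy, every homogeneous map $V\to A$ is the class of a cocycle on $D$, and a cocycle on $D$ of class zero is exact on $D$.

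For cochains on pairwise disjoint disks, we write $x_1\cdots x_n$ for the composite of $x_1\otimes\cdots\otimes x_n$ with the structure map. By the axioms, parentheses in iterated products can be dropped, and a product does not change when its disks are enlarged while staying disjoint. Furthermore,
\begin{equation}\label{eqn:rules}
\dd(x\cdot y)=\dd x\cdot y+(-1)^{|x|}\,x\cdot\dd y\quad,\qquad
x\cdot y=(-1)^{|x||y|}\,(y\cdot x)\,\tau\quad.
\end{equation}

Two disjoint disks $D,D'$ define a map $\mu:A\otimes A\to A$ by $\mu\,([x]\otimes[y])=[x\cdot y]$. Shrinking the disks does not change $\mu$, so it is a locally constant function of a pair of distinct points $(q,q')\in D\times D'$. The space of pairs of distinct points in $\bbR^m$ is connected, hence $\mu$ is independent of the disks. It is commutative by \eqref{eqn:rules}, associative by considering three disks in a row, and unital by the structure maps with $n=0$.

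Finally, choose a cochain map $p:\FFF(\bbR^m)\to A$ that sends each cocycle to its class. It can be applied to cochains on any disk. We will repeatedly use the following property:
\begin{itemize}
\item[$(\star)$] If $x$ is a cocycle on $D$ with $px=0$, and $t:V\to A$ has degree $|x|-1$, then $x=\dd s$ for a cochain $s$ on $D$ with $ps=t$.
\end{itemize}
Indeed, take any primitive $s_0$ of $x$ on $D$ and add a cocycle of class $t-ps_0$.

\subsection{\label{subsec:bracket}Descent and the Poisson bracket}
For a cell or box $X$, let $U_r(X)$ be its open $r$-neighborhood in the maximum norm, and let $U(X):=U_{1/2}(X)$. These sets are open boxes, hence disks. If $\sigma$ and $\rho$ are disjoint cells, then $U(\sigma)$ and $U(\rho)$ are disjoint.

\begin{defi}
Let $f:V\to A$ be homogeneous and $r\geq\frac12$. A \emph{descent of $f$ of width $r$} is a family of cochains $\psi_\sigma:V\to\FFF(U_r(\sigma))$ of degree $|f|-\dim\sigma$, such that $\dd\psi_\sigma=\psi_{\partial\sigma}$ for all cells $\sigma$ and $[\psi_v]=f$ for all vertices $v$.
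\end{defi}

Subscripts are extended linearly to chains $z=\sum z_\sigma\,\sigma$. Products are taken cell by cell, i.e.\ $\psi_z\cdot y:=\sum z_\sigma\,\psi_\sigma\cdot y$. This makes sense even if $z$ surrounds the disk of $y$.

\begin{lem}\label{lem:descent}
Descents exist and are unique up to homotopy:
\begin{itemize}
\item[(1)] There is a descent $\phi$ of $\id_A$ of width $\frac12$ with $p\phi_\sigma=0$ whenever $\dim\sigma>0$.
\item[(2)] If $\psi$ is a descent of $f$ of width $r$, then $\psi_\sigma-\phi_\sigma f=\dd s_\sigma+s_{\partial\sigma}$ for some cochains $s_\sigma$ on $U_r(\sigma)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Choose cocycles $\phi_v$ of class $\id_A$ and continue by induction on $\dim\sigma$. The cochain $\phi_{\partial\sigma}$ on $U(\sigma)$ is a cocycle, and it is killed by $p$. (For an edge, $p\phi_{\partial\sigma}=\id-\id$.) So $(\star)$ provides $\phi_\sigma$.

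(2) Put $\eta_\sigma:=\psi_\sigma-\phi_\sigma f$. The linear map $z\mapsto p\eta_z$ vanishes on vertices and on boundaries, hence on all cycles. It can thus be written as $p\eta_z=t_{\partial z}$ with maps $t_\sigma:V\to A$ of degree $|f|-\dim\sigma-1$. We construct $s_\sigma$ with $ps_\sigma=t_\sigma$ by induction on $\dim\sigma$. By the induction hypothesis, $\eta_\sigma-s_{\partial\sigma}$ is a cocycle on $U_r(\sigma)$ that is killed by $p$. So $(\star)$ provides $s_\sigma$.
\end{proof}

Fix $\phi$ as in item (1), and evaluate separated chains by the linear map
\[
\ev{\rho_1\otimes\cdots\otimes\rho_n}:=\phi_{\rho_1}\cdots\phi_{\rho_n}:A^{\otimes n}\longrightarrow\FFF(\bbR^m)\quad.
\]
If all cells of $z$ lie in a box $X$, the same formula defines $\ev{z}$ as a cochain on $U(X)$. Since $\dd\ev{z}=\ev{\partial z}$, separated cycles $z\sim z'$ satisfy $[\ev{z}]=[\ev{z'}]$. We define the bracket, of degree $1-m$, by
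\begin{equation}
\lambda:=\big[\ev{\partial B_1\otimes o}\big]:A\otimes A\longrightarrow A\quad.
\end{equation}
It can be computed with any descent and any contour.

\begin{propo}\label{prop:contour}
Let $\psi$ be a descent of $f$ of width $r$, let $v$ be a vertex, and let $y$ be a cocycle on a disk $D\supseteq U(v)$. Let $c$ be an $m$-chain such that $U_r(\sigma)\cap D=\emptyset$ for all cells $\sigma$ of $\partial c$. Then
\begin{equation}\label{eqn:contour}
[\psi_{\partial c}\cdot y]=n\,\lambda\,\big(f\otimes[y]\big)\quad,
\end{equation}
where $n$ is the common coefficient in $c$ of the cubes containing $v$. In particular, $[\ev{\partial N_v\otimes v}]=\lambda$ for all $v$, and $\lambda$ does not depend on $p$ or $\phi$.
\end{propo}
\begin{proof}
The cubes containing $v$ have the same coefficient because $\partial c$ misses $v$. By Lemma \ref{lem:descent} (2), replacing $\psi$ by $\phi f$ changes $\psi_{\partial c}\cdot y$ by $\dd(s_{\partial c}\cdot y)$. We may also replace $y$ by $\phi_v[y]$, since the difference is exact on $D$. Finally, $(c-nN_v)\otimes v$ is separated, so $\partial c\otimes v\sim n\,\partial N_v\otimes v$. This proves \eqref{eqn:contour} with $\lambda_v:=[\ev{\partial N_v\otimes v}]$ in place of $\lambda$.

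Now choose $k\geq 1$ with $v\in B_k$, and take $c=B_{k+1}$, $D=U(B_k)$, $\psi=\phi$ and $[y]=\id_A$. Using the formula once with $v$ and once with $o$ gives $\lambda_v=\lambda_o=\lambda$.
\end{proof}

\begin{theo}\label{theo:Poisson}
The map $\lambda$ is a Poisson bracket of degree $1-m$ on $(A,\mu)$. That is, it satisfies:
\begin{itemize}
\item[(1)] Symmetry: $\lambda\,\tau=(-1)^m\,\lambda$.
\item[(2)] Derivation property: $\lambda\,(\id\otimes\mu)=\mu\,(\lambda\otimes\id)+\mu\,(\id\otimes\lambda)\,(\tau\otimes\id)$.
\item[(3)] Jacobi identity: $\lambda\,(\id\otimes\lambda)\,\big(\id+\tau_{(123)}+\tau_{(132)}\big)=0$, where $\tau_{(123)}$ and $\tau_{(132)}$ are the two cyclic permutations of $A^{\otimes 3}$.
\end{itemize}
\end{theo}
\begin{proof}
Item (1) follows from Lemma \ref{lem:chains} (2), because $\ev{o\otimes\partial B_1}=\ev{\partial B_1\otimes o}\,\tau$.

Let $z$ be a $k$-cycle on $\partial B_2$. Evaluating \eqref{eqn:key} and exchanging the first two factors of the last term gives
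\begin{equation}\label{eqn:master}
\big[\phi_{\partial B_3}\cdot\ev{z\otimes o}\big]
=\big[\ev{Tz\otimes o}\big]+\varepsilon^k\,\big[\phi_z\cdot\ev{\partial B_1\otimes o}\big]\,(\tau\otimes\id)\quad.
\end{equation}
Here $\ev{z\otimes o}$ is a cocycle on $U(B_2)$, and $\ev{\partial B_1\otimes o}$ is a cocycle on $U(B_1)$ of class $\lambda$. To understand the middle term, set
\[
\psi_\sigma:=\varepsilon^{\dim\sigma}\,\ev{T\sigma}\quad.
\]
By Lemma \ref{lem:chains} (1), this is a cochain on $U(N_\sigma)=U_{3/2}(\sigma)$ and $\dd\psi_\sigma=\psi_{\partial\sigma}$. By Proposition \ref{prop:contour}, $[\psi_v]=\lambda$. Thus $\psi$ is a descent of $\lambda$ of width $\frac32$. For cells $\sigma$ on $\partial B_2$, the disk $U_{3/2}(\sigma)$ misses $U(o)$, so the middle term of \eqref{eqn:master} is $\varepsilon^k\,[\psi_z\cdot\phi_o]$.

For item (2), let $z$ be a vertex. Then $\ev{z\otimes o}$ has class $\mu$, so the left-hand side of \eqref{eqn:master} is $\lambda\,(\id\otimes\mu)$ by Proposition \ref{prop:contour}. Each term on the right is a product of two cocycles on disjoint disks. By the definition of $\mu$, these terms are $\mu\,(\lambda\otimes\id)$ and $\mu\,(\id\otimes\lambda)\,(\tau\otimes\id)$.

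For item (3), let $z=\partial B_2$. Then $\varepsilon^k=\varepsilon$ and $\ev{z\otimes o}$ has class $\lambda$. Proposition \ref{prop:contour} now applies to all three terms of \eqref{eqn:master} and gives
\[
\lambda\,(\id\otimes\lambda)=\varepsilon\,\lambda\,(\lambda\otimes\id)+\varepsilon\,\lambda\,(\id\otimes\lambda)\,(\tau\otimes\id)\quad.
\]
Since $\varepsilon\lambda=-\lambda\,\tau$ by item (1), the right-hand side equals
\[
-\lambda\,(\id\otimes\lambda)\,\big((\tau\otimes\id)\,(\id\otimes\tau)+(\id\otimes\tau)\,(\tau\otimes\id)\big)\quad.
\]
The two permutations that appear here are the cyclic ones.
\end{proof}

\begin{rem}\label{rem:formal}
A morphism $g:\FFF\to\FFF'$ of locally constant prefactorization algebras sends $\phi$ to a descent of $\HH g$, so $\HH g$ preserves $\lambda$ by Proposition \ref{prop:contour}. If $\FFF$ has zero differential, then $\phi_\sigma=0$ for $\dim\sigma>0$, and so $\lambda=0$. Hence $\lambda\neq 0$ implies that $\FFF$ is not formal, i.e.\ not connected to its cohomology by quasi-isomorphisms. For $m\geq 3$ we keep the grid fixed, and we do not compare $\lambda$ with the bracket of \cite{ET}.
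\end{rem}

\subsection{The binary invariant in $m=2$ dimensions}
Let $m=2$. We first recall the definition of $L$ from \cite{BSV}. For each disk $D$, choose a cocycle $i_D:A\to\FFF(D)$ of class $\id_A$ and a map $h_D:\FFF(D)\to\FFF(D)$ of degree $-1$ with
\begin{equation}\label{eqn:retract}
\dd\,h_D+h_D\,\dd=i_D\,p-\id\quad,\qquad p\,h_D=0\quad.
\end{equation}
This is possible because the kernel of $p$ on $\FFF(D)$ is an acyclic complement of the image of $i_D$. The improved deformation retracts $(\widetilde{i},\widetilde{p},\widetilde{h})$ of \cite{BSV} are choices of this kind.

The Massey cocycle $\beta$, denoted by $\widetilde{\beta}^{(2)}$ in \cite{BSV}, is a function of two composable non-identity operations $\iota,\iota'$. Its value is $\beta(\iota,\iota')=p\,\FFF(\iota)\,h\,\FFF(\iota')\,i$, with $i$ on all inputs and $h$ on the intermediate disk. The \emph{universal first-order Massey product} $[\beta]$ is its class modulo the coboundaries
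\begin{equation}\label{eqn:coboundary}
\partial_\Gamma\chi(\iota,\iota')=\chi(\iota)\,\HH\FFF(\iota')+\HH\FFF(\iota)\,\chi(\iota')-\chi(\iota\circ\iota')\quad,
\end{equation}
where $\chi$ assigns, equivariantly, a map $A^{\otimes n}\to A$ of degree $-1$ to each $n$-ary operation.

A \emph{configuration} consists of disks $D_1,D_2,D_u,D_d,\widetilde{D}$ inside a disk $D$, such that $D_1\sqcup D_2\subset D_u\cap D_d$ and $\widetilde{D}$ misses $D_u\cup D_d$. Let $w$ be the winding number around $\widetilde{D}$ of a loop that runs from $D_1$ to $D_2$ in $D_u$ and returns in $D_d$. It is well defined because disks are connected and simply connected. In \cite{BSV}, the union $D_u\cup D_d$ is an annulus around $\widetilde{D}$ that this loop traverses once. We orient the plane so that $w=1$ for these configurations. The invariant is
\begin{equation}\label{eqn:L}
L:=\sum\pm\,\beta\big(\iota^D_{(D'',\widetilde{D})},\iota^{D''}_{D'}\big)
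=\sum\pm\,p\big((h_{D''}\,i_{D'})\cdot i_{\widetilde{D}}\big)\quad,
\end{equation}
where $(D',D'')$ runs through $(D_1,D_u)$, $(D_2,D_u)$, $(D_2,D_d)$, $(D_1,D_d)$ with signs $+,-,+,-$.

The unit of length played no role in Subsection \ref{subsec:bracket}, so we may define $\lambda$ with a grid of any mesh.

\begin{propo}\label{prop:comparison}
For each configuration, $L=w\,\lambda$ for all sufficiently fine grids.
\end{propo}
\begin{proof}
For $a\in\{u,d\}$, put $x_a:=h_{D_a}(i_{D_1}-i_{D_2})$. By \eqref{eqn:retract} and \eqref{eqn:L},
\[
\dd x_a=i_{D_2}-i_{D_1}\quad,\qquad px_a=0\quad,\qquad
L=\big[x_u\cdot i_{\widetilde{D}}-x_d\cdot i_{\widetilde{D}}\big]\quad.
\]
On a sufficiently fine grid, there are vertices $v_1,v_2,v$ with $U(v_j)\subseteq D_j$ and $U(v)\subseteq\widetilde{D}$, and edge paths $\gamma_a$ from $v_1$ to $v_2$ whose cells satisfy $U(\sigma)\subseteq D_a$. To find these paths, approximate fixed compact paths in the open sets $D_a$.

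By $(\star)$, we can write $i_{D_j}-\phi_{v_j}=\dd s_j$ on $D_j$ with $ps_j=0$. Then $x_a-\phi_{\gamma_a}-s_2+s_1$ is a cocycle on $D_a$ that is killed by $p$, so it is exact on $D_a$. Multiply it by $i_{\widetilde{D}}$ and subtract the results for $a=u$ and $a=d$. The terms $s_j\cdot i_{\widetilde{D}}$ cancel, which leaves
\[
L=\big[\phi_{\gamma_u-\gamma_d}\cdot i_{\widetilde{D}}\big]\quad.
\]
The loop $\gamma_u-\gamma_d$ is the boundary of the $2$-chain in which each square is weighted by the winding number around it. The squares at $v$ have weight $w$, so Proposition \ref{prop:contour} gives $L=w\,\lambda$.
\end{proof}

\begin{theo}[Bruinsma, Schenkel, Vicedo]\label{theo:main}
Let $\FFF$ be a locally constant prefactorization algebra on $\bbR^2$. The map $L$ is the same for all choices \eqref{eqn:retract} and all configurations with $w=1$. It is a Poisson bracket of degree $-1$ on the commutative algebra $(\HH\FFF(\bbR^2),\mu)$:
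\begin{gather*}
L\,\tau=L\quad,\qquad L\,(\id\otimes\mu)=\mu\,(L\otimes\id)+\mu\,(\id\otimes L)\,(\tau\otimes\id)\quad,\\
L\,(\id\otimes L)\,\big(\id+\tau_{(123)}+\tau_{(132)}\big)=0\quad.
\end{gather*}
Moreover, $L$ is determined by the universal first-order Massey product $[\beta]$, and $L\neq 0$ implies $[\beta]\neq 0$.
\end{theo}
\begin{proof}
Given two sets of choices, take a grid that is fine enough for both. By Proposition \ref{prop:comparison}, both versions of $L$ equal $\lambda$. The three identities are then Theorem \ref{theo:Poisson} for $m=2$.

For the last claim, consider the following linear expression in a function $b(\iota,\iota')$, with the same signed sum as in \eqref{eqn:L}:
\[
\ell(b):=\sum\pm\,\Big(b\big(\iota^D_{(D'',\widetilde{D})},\iota^{D''}_{D'}\big)
-\mu\,\big(b\big(\iota^D_{D''},\iota^{D''}_{D'}\big)\otimes\id\big)\Big)\quad.
\]
We have $\ell(\beta)=L$ because $p\,h_{D''}=0$. For a coboundary \eqref{eqn:coboundary}, the two terms $\mu\,(\chi(\iota^{D''}_{D'})\otimes\id)$ cancel within each summand. Every other term involves only one of $D'$ and $D''$, so it cancels in the signed sum. Hence $\ell$ vanishes on coboundaries.
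\end{proof}


\section{\label{sec:envelopes}Factorization envelopes}
From now on $\bbK$ is $\bbR$ or $\bbC$. Let $\g$ be a Lie algebra and $E(D):=\g\otimes\Omega^\bullet_{\mathrm{c}}(D)[1]$, with differential $\dd_E=-\dd_{\dR}$. The factorization envelope \cite[Section 3.6]{CG} is
\[
\mathfrak{U}\g^{\bbR^m}(D):=\big(\Sym\,E(D),\,\dd_E+\dd_{\CE}\big)\quad,
\]
with structure maps given by extension by zero and multiplication. The Chevalley-Eilenberg differential lowers the symmetric degree by one and vanishes on $E(D)$. On quadratic elements it is
\[
\dd_{\CE}\big((\X\otimes\alpha)\,(\Y\otimes\alpha')\big)=(-1)^{|\alpha|_{\dR}}\,[\X,\Y]\otimes\alpha\wedge\alpha'\quad.
\]

Let $\omega\in\Omega^m_{\mathrm{c}}(D)$ have integral $1$. Since $\omega\wedge\omega=0$, the subspace $\Sym(\g\otimes\omega)$ is a subcomplex with zero differential. Filter by symmetric degree. By the compactly supported Poincar\'e lemma, the inclusion of this subcomplex is a quasi-isomorphism on the associated graded, and hence a quasi-isomorphism. So the envelope is locally constant. Replacing the copies of $\omega$ in a monomial by disjointly supported forms of integral $1$ changes its class only in lower filtration. Therefore $\X\mapsto[\X\otimes\omega]$ induces an algebra isomorphism $\Sym(\g[1-m])\cong(A,\mu)$.

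We can write down descents with differential forms. On $\bbR$, choose $1$-forms $\omega_{\{j\}}$ of integral $1$ with compact support in $(j-\frac12,j+\frac12)$, and put $\omega_{[j,j+1]}(x):=\int_{-\infty}^x(\omega_{\{j+1\}}-\omega_{\{j\}})$. On $\bbR^m$, put
\[
\omega_\sigma:=(-1)^{\sum_i(i-1)\dim\sigma_i}\,\omega_{\sigma_1}(x_1)\wedge\cdots\wedge\omega_{\sigma_m}(x_m)\,\in\,\Omega_{\mathrm{c}}^{m-\dim\sigma}(U(\sigma))\quad.
\]
The function $\omega_{[-1,0]}+\omega_{[0,1]}$ equals $-1$ on $(-\frac12,\frac12)$. Together with the Leibniz rule, this gives
\begin{equation}\label{eqn:forms}
\dd_{\dR}\,\omega_\sigma=\omega_{\partial\sigma}\quad,\qquad
\omega_{B_1}\big\vert_{U(o)}=(-1)^{m(m+1)/2}\quad.
\end{equation}

\begin{theo}
The bracket of $\mathfrak{U}\g^{\bbR^m}$ is the Poisson bracket on $\Sym(\g[1-m])$ determined by
\[
\lambda(\X\otimes\Y)=-(-1)^{m(m-1)/2}\,[\X,\Y]\quad.
\]
In particular, $L(\X\otimes\Y)=[\X,\Y]$ for $m=2$, and the universal first-order Massey product of $\mathfrak{U}\g^{\bbR^2}$ is non-trivial if $\g$ is not abelian.
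\end{theo}
\begin{proof}
By symmetry and the derivation property, $\lambda$ is determined by its values on generators. The elements $\psi_\sigma:=(-1)^{\dim\sigma}\,\X\otimes\omega_\sigma$ form a descent of $\X$, and $y:=\Y\otimes\omega_o$ represents $\Y$. Form the product $\psi_{B_1}\,y$ in the symmetric algebra. By \eqref{eqn:forms},
\[
(\dd_E+\dd_{\CE})(\psi_{B_1}\,y)=\psi_{\partial B_1}\cdot y+(-1)^{m(m-1)/2}\,[\X,\Y]\otimes\omega_o\quad.
\]
Now take classes and apply Proposition \ref{prop:contour}. The calculation is the same for every mesh, so the claims for $m=2$ follow from Proposition \ref{prop:comparison} and Theorem \ref{theo:main}.
\end{proof}

For $m=2$ this is \cite[Theorem 4.10]{BSV}. With Remark \ref{rem:formal}, it also recovers the result of \cite{ET} that the envelope of a non-abelian $\g$ is non-formal for all $m\geq 2$.


\section{\label{sec:CS}Linear Chern-Simons theory}
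Linear Chern-Simons theory \cite[Section 4.5]{CG} on $\bbR^2\times\bbS^1$ defines a prefactorization algebra on $\bbR^2$ by
\[
\FFF_{\mathrm{CS}}^{\bbS^1}(D):=\Big(\Sym\big(\Omega^\bullet_{\mathrm{c}}(D)[2]\otimes\Omega^\bullet(\bbS^1)\big),\,\dd_{\dR}+\Delta_{\mathrm{BV}}\Big)\quad.
\]
Here $\Delta_{\mathrm{BV}}$ is the second-order operator that vanishes in symmetric degrees $0$ and $1$ and satisfies $\Delta_{\mathrm{BV}}(\alpha\,\alpha')=\int_{\bbR^2\times\bbS^1}\alpha\wedge\alpha'$. We normalize $\int_{\bbS^1}\dd t=1$. The filtration argument of Section \ref{sec:envelopes}, applied to the generators $\omega\otimes 1$ and $\omega\otimes\dd t$, shows that $\FFF_{\mathrm{CS}}^{\bbS^1}$ is locally constant and that $(A,\mu)\cong\Sym\big(\HH^\bullet_{\dR}(\bbS^1)\big)$. The following is \cite[Theorem 5.1]{BSV}.

\begin{theo}
The invariant $L$ of $\FFF_{\mathrm{CS}}^{\bbS^1}$ is the Poisson bracket determined by
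\[
L\big([\theta]\otimes[\theta']\big)=\int_{\bbS^1}\theta\wedge\theta'\quad,\qquad\theta,\theta'\in\{1,\dd t\}\quad.
\]
In particular, the universal first-order Massey product is non-trivial.
\end{theo}
\begin{proof}
The elements $\psi_\sigma:=\omega_\sigma\otimes\theta$ form a descent of $[\theta]$, and $y:=\omega_o\otimes\theta'$ represents $[\theta']$. By \eqref{eqn:forms} with $m=2$,
\[
(\dd_{\dR}+\Delta_{\mathrm{BV}})(\psi_{B_1}\,y)=\psi_{\partial B_1}\cdot y-\int_{\bbS^1}\theta\wedge\theta'\quad.
\]
The result follows from Propositions \ref{prop:contour} and \ref{prop:comparison} and Theorem \ref{theo:main}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Abrams}
A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, PhD thesis, University of California, Berkeley (2000).

\bibitem{Beem}
C.~Beem, D.~Ben-Zvi, M.~Bullimore, T.~Dimofte and A.~Neitzke, \emph{Secondary products in supersymmetric field theory}, Ann.\ Henri Poincar\'e \textbf{21} (2020), arXiv:1809.00009.

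\bibitem{BSV}
S.~Bruinsma, A.~Schenkel and B.~Vicedo, \emph{Universal first-order Massey product of a prefactorization algebra}, Commun.\ Math.\ Phys.\ \textbf{405}, 206 (2024), arXiv:2307.04856.

\bibitem{Cohen}
F.~R.~Cohen, \emph{The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq 0$}, in: The homology of iterated loop spaces, Lecture Notes in Mathematics \textbf{533}, Springer (1976).

\bibitem{CFG}
K.~Costello, J.~Francis and O.~Gwilliam, \emph{Chern-Simons factorization algebras and knot polynomials}, arXiv:2602.12412.

\bibitem{CG}
K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory, Volume 1}, Cambridge University Press (2017).

\bibitem{Dimitrova}
B.~Dimitrova, \emph{Obstruction theory for operadic algebras}, PhD thesis, Universit\"at Bonn (2012).

\bibitem{EM}
S.~Eilenberg and S.~Mac~Lane, \emph{Acyclic models}, Amer.\ J.\ Math.\ \textbf{75} (1953), 189--199.

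\bibitem{ET}
C.~Emprin and A.~Takeda, \emph{Non-formality of prefactorization algebras}, arXiv:2611.33125.

\bibitem{LZ}
B.~H.~Lian and G.~J.~Zuckerman, \emph{New perspectives on the BRST-algebraic structure of string theory}, Commun.\ Math.\ Phys.\ \textbf{154} (1993), 613--646.

\bibitem{Lurie}
J.~Lurie, \emph{Higher Algebra} (2017), available from the author's website.

\bibitem{Sinha}
D.~Sinha, \emph{The homology of the little disks operad}, arXiv:math/0610236.

\bibitem{Witten}
E.~Witten, \emph{Topological quantum field theory}, Commun.\ Math.\ Phys.\ \textbf{117} (1988), 353--386.

\end{thebibliography}

\end{document}
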